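\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\MH}{M_{\calH}}
\newcommand{\Mhom}{M^{\hom}_{\calH}}
\newcommand{\Mall}{M_{\mathrm{all}}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[The four growth rates of weak regular partitions]{A short proof of the four growth rates of weak regular partitions in 3-uniform hypergraphs}
\author{Claude}
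\date{Autonomous unpublished manuscript}

\begin{abstract}
Terry proved that, within a hereditary property of $3$-uniform hypergraphs, the number of parts needed for a weak $\e$-regular partition is constant, polynomial, roughly exponential, or of tower type in $\e^{-1}$. We give a short proof of this classification. It uses no removal lemma, no strong hypergraph regularity and no theory of almost prime hypergraphs, and it takes no bound on regular or homogeneous partitions from the literature. Apart from elementary probability, it needs only the Sauer--Shelah lemma and Erd\H{o}s's theorem on complete partite hypergraphs. The argument also improves the lower bounds in all three unbounded ranges.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The partitions supplied by Szemer\'edi's regularity lemma can be enormous. Gowers \cite{Gowers} showed that a tower-type number of parts is sometimes necessary, and Fox and Lov\'asz \cite{FL} found the order of the tower height for one version of the lemma. For graphs of bounded VC-dimension, polynomially many parts suffice, by work of Alon--Fischer--Newman \cite{AFN} and Lov\'asz--Szegedy \cite{LS}. Alon, Fox and Zhao \cite{AFZ} pointed out that, as a result, no hereditary graph property has an intermediate growth rate. Our subject is the corresponding classification for $3$-uniform hypergraphs, or \emph{$3$-graphs}, which is due to Terry \cite{T2}.

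A \emph{hereditary property} is a class $\calH$ of finite $3$-graphs which contains, with each member, all isomorphic copies of its induced sub-$3$-graphs. We always assume that $\calH$ has arbitrarily large members. Regular and homogeneous partitions are defined in Section \ref{sec:pre}, exactly as in \cite{T2}.

\begin{definition}
We write $\MH(\e)$ for the least $M$ such that all sufficiently large $H\in\calH$ have an $\e$-regular partition into at most $M$ parts. Using $\e$-homogeneous partitions instead defines $\Mhom(\e)$, which may be infinite. For the class of all $3$-graphs, we write $\Mall$ in place of $\MH$.
\end{definition}

Let $\Tw(1)=1$ and $\Tw(k+1)=2^{\Tw(k)}$, with real arguments rounded up. Chung's weak regularity lemma gives a bound that does not depend on $\calH$.

\begin{theorem}[Chung \cite{Chung}]\label{thm:chung}
$\Mall(\e)\leq \Tw(O(\e^{-6}))$.
\end{theorem}

We prove Terry's classification \cite[Theorems 1.10 and 1.11]{T2} in the following form.

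\begin{theorem}\label{thm:main}
For every hereditary property $\calH$ of $3$-graphs, one of the following holds for all sufficiently small $\e>0$.
\begin{enumerate}
\item (Tower) $\Tw(\Omega(\e^{-2}))\leq \MH(\e)\leq \Mall(\e)\leq\Tw(O(\e^{-6}))$.
\item (Exponential) $2^{\Omega(\e^{-1/2})}\leq \MH(\e)\leq \Mhom(\e^4)\leq 2^{\e^{-28}}$.
\item (Polynomial) $\Omega(\e^{-1/2})\leq \MH(\e)\leq \Mhom(\e^4)\leq \e^{-C}$, where $C=C(\calH)$.
\item (Constant) $\MH(\e)=\Mhom(\e)=C$, where $C=C(\calH)$.
\end{enumerate}
\end{theorem}

The lower bounds in \cite{T2} are $\Tw(\Omega(\e^{-1}))$, $2^{\Omega(\e^{-1/8})}$ and $\Omega(\e^{-1/8})$. The upper bound in range (2) is doubly exponential there. Gishboliner, Shapira and Wigderson \cite{GSW} reduced it to $2^{\e^{-C}}$, with $C$ depending on $\calH$.

The upper bound in (1) needs a comment. In \cite{T2}, as here, it is just Chung's bound for $\Mall$. That bound is quoted as $\Tw(6\e^{-4})$ in \cite{T2}, and as $\Tw(O(\e^{-6}))$ in the later paper of Sheats and Terry \cite{ST}. The second form is what the usual proof yields with these definitions (see Appendix \ref{app:chung}), and we do not prove the first. The classification makes no use of this exponent, and any valid bound on $\Mall$ can be inserted in (1).

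The closest earlier work is \cite{T2} and its extension to all uniformities \cite{ST}. Both use an induced hypergraph removal lemma to replace $\calH$ by a nearby property of finite VC-dimension or finite slicewise VC-dimension. They then quote the partition theorems of \cite{CS,FPS} and of \cite{T1} or \cite{GSW}, and the lower bound of \cite{FL}. In \cite{T2}, the constant range also requires a Ramsey-theoretic study of almost prime $3$-graphs.

We work instead with two counting functions, $\pi$ and $\sigma$, which record how many $0$--$1$ vectors of a given length can be blown up together inside $\calH$. Three observations then replace the machinery above.
\begin{itemize}
\item By Erd\H{o}s's theorem, $\pi$ and $\sigma$ bound the number of common neighborhood types over a random sample. The chain rule for entropy turns this into a homogeneous partition. Nothing has to be removed from the $3$-graph.
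\item If $\Mhom$ is bounded, then every sufficiently regular partition is homogeneous. This gives the equality in (4) without identifying the constant.
\item The tower bound has an inductive proof in which errors do not accumulate, because an error-correcting code resets them at each level.
\end{itemize}

Several ideas are borrowed. The use of blowups to separate the ranges, the configurations blown up, and the use of a hard graph as a common link are from \cite{T2}. Working with a pattern that is rare, rather than absent, goes back to \cite{AFN,LS}. Bounding prediction error by the entropy of a sample is a standard device in learning theory \cite{HKS}. Homogeneous partitions under slicewise hypotheses first appeared in \cite{CT,TW}. Our construction changes one vertex of a pair at a time, as in \cite{GSW}, and samples a grid, as in \cite{CM}. The tower example follows Gowers's scheme of exponentially growing levels. It uses codes and induction on the level, as Moshkovitz and Shapira do \cite{MS}, and $s$ levels of weight about $s^{-1/2}$, as Fox and Lov\'asz do. Proposition \ref{prop:tower} is essentially the theorem of \cite{FL}, and only its proof is offered as new.

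The exponent $1/2$ in range (3) is best possible (Remark \ref{rem:sharp}). We do not know the best exponents in ranges (1) and (2).

\subsection{Outline}
Section \ref{sec:pre} gives the definitions and introduces $\pi$ and $\sigma$. Section \ref{sec:sample} contains the sampling lemmas behind the upper bounds. Section \ref{sec:tower} separates exponential from tower growth. Section \ref{sec:lower} bounds $\MH$ from below in terms of $\pi$. Sections \ref{sec:polyexp} and \ref{sec:constpoly} establish the other two jumps, and the latter ends with the proof of Theorem \ref{thm:main}. The appendix recalls the proof of Theorem \ref{thm:chung}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and quoted results}
Logarithms are to base $2$, and $[m]=\{1,\dots,m\}$. Finite sets carry the uniform probability measure $\mu$, and $\|g\|_1=\E|g|$. We write $\Ent$ for Shannon entropy, and use freely the chain rule and the fact that conditioning cannot increase entropy.

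Hoeffding's inequality \cite{Hoeffding} says that the average of $N$ independent random variables, each confined to an interval of length $L$, exceeds its expectation by $t$ or more with probability at most $e^{-2Nt^2/L^2}$. We quote two further results.

\begin{theorem}[Sauer \cite{Sauer}, Shelah \cite{Shelah}]\label{thm:ss}
If no restriction of $F\subseteq\{0,1\}^m$ to $d$ coordinates is all of $\{0,1\}^d$, then $|F|\leq (m+1)^d$.
\end{theorem}

\begin{theorem}[Erd\H{o}s \cite{Erdos}]\label{thm:erdos}
Let $r,n\geq 1$ and $c>0$. If $V$ is a sufficiently large finite set, then every subset of $V^r$ of measure at least $c$ contains a product of $r$ pairwise disjoint $n$-element sets.
\end{theorem}

The disjointness is obtained by finding sides of size $rn$ and then shrinking them.

\subsection{Regularity and homogeneity}
Given a $3$-graph $H=(V,E)$, define the symmetric function $f\colon V^3\to\{0,1\}$ by letting $f(x,y,z)=1$ exactly when $\{x,y,z\}\in E$. A \emph{box} is a set $B=X\times Y\times Z\subseteq V^3$, and its \emph{density} $d(B)$ is the average of $f$ over $B$. The box $B$ is \emph{$\e$-homogeneous} if $d(B)<\e$ or $d(B)>1-\e$. It is \emph{$\e$-regular} if $|d(B')-d(B)|\leq\e$ for every box $B'=X'\times Y'\times Z'\subseteq B$ with $|X'|\geq\e|X|$, $|Y'|\geq\e|Y|$ and $|Z'|\geq\e|Z|$.

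The \emph{cells} of a partition $\calP$ of $V$ are the boxes $P\times Q\times R$ with $P,Q,R\in\calP$, repetitions allowed. We call $\calP$ \emph{$\e$-regular}, or \emph{$\e$-homogeneous}, if the cells without that property have total measure at most $\e$. Both conditions weaken as $\e$ grows, so $\MH$ and $\Mhom$ are non-increasing.

Let $\calP(x)$ be the part containing $x$, and let $f_{\calP}$ be the function equal to $d(B)$ on each cell $B$. Computing cell by cell gives
\begin{equation}\label{eq:l1}
\|f-f_{\calP}\|_1=2\,\E[f_{\calP}(1-f_{\calP})]=2\,\E[(f-f_{\calP})f].
\end{equation}

\begin{fact}\label{fact:basic}
Let $0<\e\leq 1/2$.
\begin{enumerate}[(a)]
\item Every $\e^4$-homogeneous partition is $\e$-regular. Hence $\MH(\e)\leq\Mhom(\e^4)$.
\item If $\|f-f_{\calP}\|_1\leq\e^2$, then $\calP$ is $\e$-homogeneous.
\item If $\calP$ is $\e$-regular and one box $B$ is chosen inside each cell, then
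$$\sum_B\big|\E[(f-f_{\calP})\one_B]\big|\leq 2\e.$$
In particular, $|\E[(f-f_{\calP})\one_B]|\leq2\e$ for every box $B\subseteq V^3$.
\end{enumerate}
\end{fact}
\begin{proof}
(a) In a cell of density less than $\e^4$, a box of relative measure at least $\e^3$ has density less than $\e$. Densities near $1$ are symmetric.

(b) On a cell that is not $\e$-homogeneous, $2f_{\calP}(1-f_{\calP})\geq\e$. Apply \eqref{eq:l1} and Markov's inequality.

(c) Irregular cells contribute at most $\e$ in total. In a regular cell, either $B$ has relative measure less than $\e$, or its density is within $\e$ of that of the cell. Either way, it contributes at most $\e$ times the measure of the cell.
\end{proof}

\subsection{Blowups}
From now on, $\calH$ is a fixed hereditary property.

\begin{definition}\label{def:blowup}
Let $F\subseteq\{0,1\}^m$. An \emph{$n$-blowup} of $F$ in $H$ consists of pairwise disjoint $n$-element vertex sets $X_u$ ($u\in F$) and $Y_i,Z_i$ ($i\in[m]$) such that
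$$f\equiv u_i\ \text{ on }X_u\times Y_i\times Z_i\qquad\text{for all }u\in F,\ i\in[m].$$
A \emph{slice $n$-blowup} is defined in the same way, with a single set $Z$ in place of all the $Z_i$.

Let $\pi(m)$ be the largest size of a family $F\subseteq\{0,1\}^m$ that has, for every $n$, an $n$-blowup in some member of $\calH$. Define $\sigma(m)$ in the same way using slice blowups.
\end{definition}

We call $\pi$ or $\sigma$ \emph{full} if it equals $2^m$ for all $m$. Part (b) of the next lemma is the usual argument for Bondy's theorem \cite{Bondy}.

\begin{lemma}\label{lem:growth}
\leavevmode
\begin{enumerate}[(a)]
\item If $\pi$ is not full, there is $d$ with $\pi(m)\leq(m+1)^d$ for all $m$. The same holds for $\sigma$.
\item If $\pi$ is unbounded, then $\pi(m)>m$ for all $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
A blowup of $F$, of either kind, contains a blowup of each restriction of $F$ to a subset of the coordinates. So (a) follows from Theorem \ref{thm:ss}, using any $d$ with $\pi(d)<2^d$, or $\sigma(d)<2^d$.

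For (b), take a family $F$ with $|F|>2^m$ that has arbitrarily large blowups in $\calH$. It has more than $m$ coordinates. Select $m$ of them one at a time. Whenever two members of $F$ agree on the coordinates selected so far, select next a coordinate on which they differ. The size of the restriction increases at every step until it reaches $|F|$, so it ends at $m+1$ or more.
\end{proof}

\section{Sampling and entropy}\label{sec:sample}

An \emph{$m$-sample} in $H$ is a list $S$ of pairs $(y_0,z_0),\dots,(y_m,z_m)$ whose entries are independent uniform vertices. A \emph{slice $m$-sample} is the same, except that one uniform vertex serves as all of $z_0,\dots,z_m$. The \emph{trace} of a vertex $x$ is
$$\tau(x)=\big(f(x,y_1,z_1),\dots,f(x,y_m,z_m)\big)\in\{0,1\}^m.$$
The pair $(y_0,z_0)$ is left out of the trace so that it can serve as a test. Let $\rho=\rho(S)$ be the proportion of vertices whose trace is not among the $\pi(m)$ most frequent traces, with ties broken arbitrarily. For a slice sample, use $\sigma(m)$ instead.

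The following lemma takes the place of the removal lemma.

\begin{lemma}\label{lem:sample}
Fix $m$. For both kinds of sample, $\E\rho\to0$ as $|V|\to\infty$, uniformly over $H\in\calH$.
\end{lemma}
\begin{proof}
Suppose that $\E\rho\geq c>0$ for arbitrarily large $H\in\calH$. Put $k=\pi(m)+1$, and choose further independent uniform vertices $x_1,\dots,x_k$. Given $S$, any $k-1$ traces miss at least a proportion $\rho$ of the vertices. So $x_1,\dots,x_k$ have distinct traces with probability at least $\E\rho^k\geq c^k$. Hence there are distinct $u^1,\dots,u^k\in\{0,1\}^m$ with
$$\Pr\big[f(x_j,y_i,z_i)=u^j_i\text{ for all }i\in[m],\ j\in[k]\big]\geq c^k2^{-mk}.$$
There are finitely many such lists of vectors, so one list serves for arbitrarily large $H$. Theorem \ref{thm:erdos}, with $r=k+2m$, now gives $n$-blowups of $\{u^1,\dots,u^k\}$ in $\calH$ for every $n$. This contradicts $k>\pi(m)$. For slice samples, take $k=\sigma(m)+1$ and $r=k+m+1$.
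\end{proof}

In particular $\pi(m),\sigma(m)\geq1$, since otherwise $\rho=1$. We next show that when there are few traces, the trace of a vertex predicts its behavior on the test pair.

\begin{lemma}\label{lem:predict}
Fix $m$, and let $H\in\calH$ be sufficiently large. If $S$ is an $m$-sample and $x$ is an independent uniform vertex, then
$$\Ent\big(f(x,y_0,z_0)\mid\tau(x),S\big)\leq\frac{\log\pi(m)+2}{m}.$$
For a slice sample, the same holds with $\sigma$ in place of $\pi$.
\end{lemma}
\begin{proof}
Put $b_i=f(x,y_i,z_i)$. The distribution of $S$ is invariant under permuting its pairs. So for each $i\in[m]$,
$$\Ent(b_0\mid b_1,\dots,b_m,S)\leq\Ent(b_0\mid b_1,\dots,b_{i-1},S)=\Ent(b_i\mid b_1,\dots,b_{i-1},S).$$
By the chain rule, the right-hand sides sum to $\Ent(\tau(x)\mid S)$. Revealing first whether $\tau(x)$ is one of the $\pi(m)$ most frequent traces shows that this is at most $1+\log\pi(m)+m\,\E\rho$. For large $H$, Lemma \ref{lem:sample} gives $m\,\E\rho\leq1$. The slice case is identical.
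\end{proof}

To pass from prediction to homogeneity, let $x,y,z$ be independent uniform vertices, and put
$$\eta(\calP)=\Ent\big(f(x,y,z)\mid\calP(x),y,z\big).$$

\begin{lemma}\label{lem:eta}
If $0<\e\leq1/2$ and $\eta(\calP)\leq\e^2/3$, then $\calP$ is $\e$-homogeneous.
\end{lemma}
\begin{proof}
Let $A_i$ be the operator that averages the $i$th variable over its part of $\calP$, and put $p=A_1f$. By concavity, a bit with mean $q$ has entropy at least $2\min(q,1-q)\geq2q(1-q)$. Therefore
$$\|f-A_1f\|_1=\E[2p(1-p)]\leq\eta(\calP).$$
The same holds for $A_2$ and $A_3$, as $f$ is symmetric. The $A_i$ do not increase $\|\cdot\|_1$, and
$$f-f_{\calP}=(f-A_1f)+A_1(f-A_2f)+A_1A_2(f-A_3f).$$
Thus $\|f-f_{\calP}\|_1\leq3\eta(\calP)\leq\e^2$, and Fact \ref{fact:basic}(b) applies.
\end{proof}

\section{Jump from exponential to tower}\label{sec:tower}

This jump depends on whether $\sigma$ is full. We treat the upper bound first.

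\subsection{The exponential upper bound}

\begin{theorem}\label{thm:expupper}
If $\sigma$ is not full, then $\Mhom(\e)\leq2^{\e^{-7}}$ for all sufficiently small $\e$.
\end{theorem}
\begin{proof}
Let $m=\lfloor\e^{-7/3}\rfloor$, and let $H\in\calH$ be large. Choose a list $T=(y_1,\dots,y_m,z_1,\dots,z_{m^2})$ of independent uniform vertices. Let $\calP_T$ partition $V$ according to the array $\Gamma(x)=(f(x,y_i,z_j))_{i,j}$. It has at most $2^{m^3}\leq2^{\e^{-7}}$ parts.

Take further independent uniform vertices $x,y,z$, and put $b_i=f(x,y_i,z)$. By the chain rule,
\begin{align*}
\E\,\eta(\calP_T)&=\Ent\big(f(x,y,z)\mid\Gamma(x),T,y,z\big)\\
&\leq\Ent\big(f(x,y,z)\mid b_1,\dots,b_m,T,y,z\big)+\sum_{i=1}^m\Ent\big(b_i\mid\Gamma(x),T,y,z\big).
\end{align*}
Apply Lemma \ref{lem:predict} to each term. For the first, use the slice $m$-sample $(y,z),(y_1,z),\dots,(y_m,z)$. For the $i$th summand, use the slice $m^2$-sample $(z,y_i),(z_1,y_i),\dots,(z_{m^2},y_i)$, over which the trace of $x$ is the $i$th row of $\Gamma(x)$. With Lemma \ref{lem:growth}(a), this gives
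$$\E\,\eta(\calP_T)\leq\frac{\log\sigma(m)+2}{m}+m\cdot\frac{\log\sigma(m^2)+2}{m^2}=O_{\calH}\Big(\frac{\log m}{m}\Big).$$
This is at most $\e^2/3$ for small $\e$. By Lemma \ref{lem:eta}, some $\calP_T$ is $\e$-homogeneous.
\end{proof}

\subsection{A matrix with no small regular partition}
For $D\colon X\times Y\to\mathbb{R}$, let
$$\|D\|_\square=\max_{g,h}\big|\E[D(x,y)g(x)h(y)]\big|,$$
where $g$ and $h$ take values in $[-1,1]$. The maximum is attained by $\pm1$-valued functions. If $g$ and $h$ are complex and of modulus at most $1$, the expectation has modulus at most $4\|D\|_\square$. For partitions $\calP$ of $X$ and $\calQ$ of $Y$, put
$$\|D\|_{\calP,\calQ}=\sum_{P\in\calP,\,Q\in\calQ}\|D\one_{P\times Q}\|_\square.$$

\begin{lemma}\label{lem:random}
\leavevmode
\begin{enumerate}[(a)]
\item For every $W\colon[n]^2\to[-1,1]$, there is $A\colon[n]^2\to\{\pm1\}$ with $\|A-W\|_\square\leq2/\sqrt n$.
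\item Let $a\geq2^{32}$ be a power of $2$, and let $b=2^{a/16}$. There is $\chi\colon[a]\times[b]\to\{\pm1\}$ with $\|\chi\|_\square\leq2/\sqrt a$, any two of whose $b$ columns differ in at least $a/4$ places.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a\leq b$, and let $A$ be a random $a\times b$ sign matrix with independent entries and $\E A=W$. For fixed sign vectors $g,h$, Hoeffding's inequality shows that the average of $(A-W)(x,y)g(x)h(y)$ exceeds $2/\sqrt a$ with probability at most $e^{-2b}$. There are at most $4^b$ pairs $(g,h)$, so $\|A-W\|_\square>2/\sqrt a$ with probability at most $(4/e^2)^b<1$. This proves (a).

For (b), take $W=0$. Two given columns differ in fewer than $a/4$ places with probability at most $e^{-a/8}$, and $(4/e^2)^b+b^2e^{-a/8}<1$.
\end{proof}

\begin{proposition}\label{prop:tower}
Let $s\geq3$. There are arbitrarily large sets $X,Y$ of equal size and a function $W\colon X\times Y\to[-1,1]$ with the following property. Suppose $\calP,\calQ$ are partitions of $X,Y$, the real function $U$ is constant on each $P\times Q$, and
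$$\|W-U\|_{\calP,\calQ}\leq2^{-44}s^{-1/2}.$$
Then $\max(|\calP|,|\calQ|)\geq\Tw(s)$.
\end{proposition}
\begin{proof}
Put $a_0=2^{32}$ and $a_j=2^{a_{j-1}/16}$. By induction, $a_j\geq2a_0\Tw(j)$ for $j\geq1$. For $j\in[s]$, take $\chi_j\colon[a_{j-1}]\times[a_j]\to\{\pm1\}$ from Lemma \ref{lem:random}(b). Since $a_j\geq4a_{j-1}$,
\begin{equation}\label{eq:norms}
\sum_{j=1}^s\|\chi_j\|_\square\leq 4/\sqrt{a_0}=2^{-14}.
\end{equation}

We use coordinates $w_j\in[a_j]$ for $0\leq j\leq s$. A point $x\in X$ consists of the $w_j$ with $j$ even, and a point $y\in Y$ consists of those with $j$ odd. Each side also has one dummy coordinate, whose range is chosen to make $|X|=|Y|$ as large as we wish. Abbreviate $\chi_j(w_{j-1},w_j)$ to $\chi_j$, and set $\chi_0=0$. Let $\alpha=1/(2\sqrt s)$, and let $\theta_j$ be $\alpha$ for odd $j$ and $2\alpha$ for even $j$. Define
$$W(x,y)=\sin\Big(\sum_{j=1}^s\theta_j\chi_j\Big).$$

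Let $\calP,\calQ,U$ be as in the statement. Split every part of $\calP$ according to the value of $w_0$. This multiplies each of $|\calP|$ and $\|W-U\|_{\calP,\calQ}$ by at most $a_0$. Keeping the name $\calP$ for the refined partition, we have
\begin{equation}\label{eq:irreg}
\|W-U\|_{\calP,\calQ}\leq2^{-11}\alpha.
\end{equation}
Say that $w_t$ is \emph{known} if, with probability at least $15/16$, it equals some fixed function of $\calP(x)$ (for $t$ even) or of $\calQ(y)$ (for $t$ odd). Thus $w_0$ is known. We show that if $t<s$ and $w_t$ is known, then so is $w_{t+1}$. This suffices: once $w_s$ is known, one of the partitions has at least $a_s/2\geq a_0\Tw(s)$ parts, and so it had at least $\Tw(s)$ parts before the refinement.

Assume that $t$ is odd. For even $t$, exchange the roles of $X$ and $Y$. There is a set $G\subseteq Y$, of measure at least $15/16$, on which $w_t$ is a function of $\calQ(y)$. We use test functions of the form
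$$\phi(x,y)=g(x,w_t)\one_G(y),\qquad g\text{ real},\quad|g|\leq1.$$

\medskip
\noindent\emph{Step 1: these tests see only two levels.} Put
$$W_t=\lambda\sin(\theta_t\chi_t+\theta_{t+1}\chi_{t+1}),\qquad\text{where}\quad\lambda=\prod_{j\in[s]\setminus\{t,t+1\}}\cos\theta_j\geq1-2s\alpha^2=\frac12.$$
The number $\E[W\phi]$ is the imaginary part of $\E[\phi\prod_je^{i\theta_j\chi_j}]$. In this product, replace
$$e^{i\theta_j\chi_j}=\cos\theta_j+i\chi_j\sin\theta_j$$
by $\cos\theta_j$, for one $j\in[s]\setminus\{t,t+1\}$ at a time. At the end, the imaginary part is $\E[W_t\phi]$.

The replacement at $j$ changes the expectation by at most $2\alpha|\E[\chi_j\Phi]|$, where $\Phi$ is the product of $\phi$ and the other current factors. Fix all coordinates except $w_{j-1}$ and $w_j$. These two lie on opposite sides, and neither is $w_t$. Hence each of $g(x,w_t)$, $\one_G(y)$ and the other factors depends on at most one of them. It follows that $|\E[\chi_j\Phi]|\leq4\|\chi_j\|_\square$. By \eqref{eq:norms},
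$$|\E[(W-W_t)\phi]|\leq8\alpha\cdot2^{-14}=2^{-11}\alpha.$$

\medskip
\noindent\emph{Step 2: $W_t$ is close to a function of $\calP(x)$ and $w_t$.} On each $P\times Q$, the test $\phi$ is a function of $x$ times a function of $y$, because $w_t$ is constant on $Q\cap G$. So \eqref{eq:irreg} gives $|\E[(W-U)\phi]|\leq2^{-11}\alpha$.

For $P\in\calP$ and $a\in[a_t]$, let $\overline U(P,a)$ be the average of $U$ over $P\times\{y\in G:w_t=a\}$, or $0$ if this set is empty. Writing $\overline U$ for $\overline U(\calP(x),w_t)$, we have $\E[U\phi]=\E[\overline U\phi]$. Both $W_t$ and $\overline U$ depend only on $(x,w_t)$, so we may take $g$ to be the sign of $W_t-\overline U$. Together with Step 1, this gives
\begin{equation}\label{eq:close}
\E\big[|W_t-\overline U|\,\one_G\big]\leq2^{-10}\alpha.
\end{equation}

\medskip
\noindent\emph{Step 3: decoding.} The sum $\theta_t\chi_t+\theta_{t+1}\chi_{t+1}$ lies in $\{\pm\alpha,\pm3\alpha\}\subseteq[-1,1]$, and its value determines $\chi_{t+1}$. The sine has derivative at least $1/2$ on $[-1,1]$, so the corresponding values of $W_t$ are at least $\alpha/2$ apart. Rounding $\overline U(P,a)$ to the nearest of these values therefore yields a guess $\gamma(P,a)\in\{\pm1\}$ for $\chi_{t+1}$. The guess $\gamma(\calP(x),w_t)$ is right whenever $|W_t-\overline U|<\alpha/4$.

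By \eqref{eq:close}, the event that $y\in G$ and the guess is wrong has probability at most $2^{-8}$. By Markov's inequality, for at least $15/16$ of the points $x$, its probability given $x$ is less than $1/16$. Fix such an $x$. Since $\mu(G)\geq15/16$, the vector $\gamma(\calP(x),\cdot)$ differs from the column $\chi_{t+1}(\cdot,w_{t+1})$ in fewer than $a_t/8$ places. Distinct columns differ in at least $a_t/4$ places, so $w_{t+1}$ is the index of the column nearest to $\gamma(\calP(x),\cdot)$. Thus $w_{t+1}$ is known.
\end{proof}

\subsection{The tower lower bound}

\begin{theorem}\label{thm:tower}
If $\sigma$ is full, then $\MH(\e)\geq\Tw(\lfloor2^{-106}\e^{-2}\rfloor)$ for all sufficiently small $\e$.
\end{theorem}
\begin{proof}
Let $s=\lfloor2^{-106}\e^{-2}\rfloor$ and $K=\Tw(s)$. Take $W$ from Proposition \ref{prop:tower}, with $n=|X|=|Y|$ so large that $2K^2/\sqrt n\leq\e$. Take $A$ from Lemma \ref{lem:random}(a).

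Some member of $\calH$ contains a slice $n$-blowup of $\{0,1\}^n$. Keep its set $Z$ and one vertex from each $Y_i$. For each of the $n$ rows $u$ of the matrix $(1+A)/2$, keep a new vertex from $X_u$. This gives $H\in\calH$ on the $3n$ vertices $X\sqcup Y\sqcup Z$, with
$$2f(x,y,z)-1=A(x,y)\qquad\text{on }X\times Y\times Z.$$

Suppose $H$ has an $\e$-regular partition $\calP$ with fewer than $K$ parts. Let $\calP_X,\calP_Y$ be its restrictions to $X,Y$, and put $U(x,y)=\E_{z\in Z}[2f_{\calP}(x,y,z)-1]$. This is constant on each $P\times Q$ with $P\in\calP_X$ and $Q\in\calP_Y$. For $P'\subseteq P$ and $Q'\subseteq Q$,
$$\E_{X\times Y}\big[(A-U)\one_{P'\times Q'}\big]=54\sum_{R\in\calP}\E_{V^3}\big[(f-f_{\calP})\one_{P'\times Q'\times(R\cap Z)}\big].$$
A product of two sign vectors is a signed sum of four indicators $\one_{P'\times Q'}$. So Fact \ref{fact:basic}(c) gives $\|A-U\|_{\calP_X,\calP_Y}\leq4\cdot54\cdot2\e=432\e$. Hence
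$$\|W-U\|_{\calP_X,\calP_Y}\leq432\e+K^2\|A-W\|_\square\leq2^9\e\leq2^{-44}s^{-1/2},$$
contrary to Proposition \ref{prop:tower}. As $n$ can be arbitrarily large, $\MH(\e)\geq K$.
\end{proof}

\section{A lower bound lemma}\label{sec:lower}

One lemma supplies the lower bounds in both the exponential and the polynomial range. As in \cite[Lemma 6.3]{T2}, the point is that a part which mixes different sets $X_u$ lies in many irregular cells.

\begin{lemma}\label{lem:lower}
If $1\leq m\leq\e^{-1/2}/11$, then $\MH(\e)\geq\pi(m)/2$.
\end{lemma}
\begin{proof}
Let $F\subseteq\{0,1\}^m$ attain $\pi(m)$. By deleting vertices from large blowups of $F$, we obtain arbitrarily large $H\in\calH$ whose vertex set is the union of the $X_u$, $Y_i$ and $Z_i$, with
$$\mu(X_u)=\frac1{3|F|},\qquad\mu(Y_i)=\mu(Z_i)=\frac1{3m}.$$
Let $X$ be the union of all the $X_u$, and let $X_i^b$ be the union of those with $u_i=b$.

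Let $\calP$ be an $\e$-regular partition of $H$. Call a part $P$ \emph{heavy} for a set $T$ if $|P\cap T|\geq\e|P|$. The parts that are not heavy for $T$ cover at most $\e|V|$ vertices of $T$. So the parts heavy for $Y_i$ have total measure at least $1/(3m)-\e\geq1/(4m)$, and likewise for $Z_i$.

Call $P$ \emph{split} if, for some $i$, it is heavy for both $X_i^0$ and $X_i^1$. In that case, whenever $Q$ is heavy for $Y_i$ and $R$ is heavy for $Z_i$, the cell $P\times Q\times R$ is irregular, as witnessed by two boxes of densities $0$ and $1$. The split parts therefore have total measure at most $16m^2\e$.

If $P$ is not split, choose $u\in\{0,1\}^m$ such that $P$ is not heavy for any $X_i^{1-u_i}$. All but at most $m\e|P|$ vertices of $P\cap X$ then lie in $X_u$, where $X_u=\emptyset$ if $u\notin F$. Summing over the parts,
$$\frac13=\mu(X)\leq16m^2\e+m\e+\frac{|\calP|}{3|F|}\leq\frac16+\frac{|\calP|}{3|F|}.$$
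Hence $|\calP|\geq|F|/2$.
\end{proof}

\section{Jump from polynomial to exponential}\label{sec:polyexp}

This jump depends on whether $\pi$ is full.

\begin{theorem}\label{thm:polyexp}
The following hold for all sufficiently small $\e$.
\begin{enumerate}[(a)]
\item If $\pi$ is full, then $\MH(\e)\geq2^{\Omega(\e^{-1/2})}$.
\item Otherwise, $\Mhom(\e)\leq\pi(\lceil\e^{-3}\rceil)+1\leq\e^{-C}$ for some $C=C(\calH)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is Lemma \ref{lem:lower} with $m=\lfloor\e^{-1/2}/11\rfloor$.

For (b), let $m=\lceil\e^{-3}\rceil$, and take an $m$-sample $S$ in a large $H\in\calH$. Partition $V$ by trace. Keep the $\pi(m)$ largest parts and merge any others into one, obtaining a partition $\calP_S$ with at most $\pi(m)+1$ parts. The merged part has measure $\rho$, so it contributes at most $\rho$ to $\eta(\calP_S)$. The contributions of the other parts are unchanged by the merging. Since the trace does not involve $(y_0,z_0)$, Lemma \ref{lem:predict} gives
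$$\E\,\eta(\calP_S)\leq\Ent\big(f(x,y_0,z_0)\mid\tau(x),S\big)+\E\rho\leq\frac{\log\pi(m)+2}{m}+\E\rho.$$
By Lemmas \ref{lem:growth}(a) and \ref{lem:sample}, this is at most $\e^2/3$ when $\e$ is small and $H$ is large. So some $\calP_S$ is $\e$-homogeneous, by Lemma \ref{lem:eta}. The second inequality in (b) is Lemma \ref{lem:growth}(a).
\end{proof}

\section{Jump from constant to polynomial}\label{sec:constpoly}

The last jump depends on whether $\pi$ is bounded.

\begin{theorem}\label{thm:constpoly}
The following hold for all sufficiently small $\e$.
\begin{enumerate}[(a)]
\item If $\pi$ is unbounded, then $\MH(\e)\geq\e^{-1/2}/22$.
\item Otherwise, $\MH(\e)=\Mhom(\e)=C$ for some $C=C(\calH)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Lemmas \ref{lem:growth}(b) and \ref{lem:lower}, with $m=\lfloor\e^{-1/2}/11\rfloor$.

Suppose $\pi$ is bounded. Then $\Mhom$ is bounded by Theorem \ref{thm:polyexp}(b), and so is $\MH$ by Fact \ref{fact:basic}(a). Both functions are integer-valued and non-increasing, so they equal their maxima for all small $\e$. Write $C=\max\MH$ and $D=\max\Mhom$. Fact \ref{fact:basic}(a) gives $C\leq D$, and it remains to show that $D\leq C$.

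Fix $\e\leq1/2$, and put $\delta=\e^2/(4+4D^3)$. Every large $H\in\calH$ has a $\delta$-regular partition $\calP$ with at most $C$ parts, and a $\delta$-homogeneous partition $\calQ$ with at most $D$ parts. Let $g$ be the indicator of the union of the cells of $\calQ$ with density above $1/2$. Then $\|f-g\|_1\leq2\delta$, and $g$ is a sum of at most $D^3$ indicators of boxes. By \eqref{eq:l1} and Fact \ref{fact:basic}(c),
$$\|f-f_{\calP}\|_1=2\,\E[(f-f_{\calP})f]\leq2\|f-g\|_1+2\,\E[(f-f_{\calP})g]\leq4\delta+4D^3\delta=\e^2.$$
So $\calP$ is $\e$-homogeneous, by Fact \ref{fact:basic}(b). Thus $\Mhom(\e)\leq C$ for all $\e\leq1/2$, that is, $D\leq C$.
\end{proof}

\begin{remark}\label{rem:sharp}
The exponent in (a) is sharp. Let $\calH$ consist of all disjoint unions of cliques. The $m$ unit vectors have arbitrarily large blowups in $\calH$, so $\pi$ is unbounded. Given a large $H\in\calH$, make each of its cliques of measure at least $\sqrt\e/2$ into a part. Group the other cliques into parts of measure less than $\sqrt\e$, all but one of measure at least $\sqrt\e/2$. Every cell has density $0$ or $1-o(1)$, except possibly the cells $P^3$ with $P$ one of the groups, and these have total measure at most $\e$. Hence $\MH(\e)\leq2\e^{-1/2}+1$.
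\end{remark}

The three jumps together give the classification.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality $\MH(\e)\leq\Mhom(\e^4)$ is Fact \ref{fact:basic}(a).

If $\sigma$ is full, then (1) holds by Theorems \ref{thm:tower} and \ref{thm:chung}. Assume from now on that $\sigma$ is not full. If $\pi$ is full, then (2) holds by Theorems \ref{thm:polyexp}(a) and \ref{thm:expupper}. If $\pi$ is unbounded but not full, then (3) holds by Theorems \ref{thm:constpoly}(a) and \ref{thm:polyexp}(b). If $\pi$ is bounded, then (4) holds by Theorem \ref{thm:constpoly}(b).
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:chung}}\label{app:chung}

This is the standard energy increment. Suppose that a partition $\calP$ with $k$ parts is not $\e$-regular. In each irregular cell, choose a box $B$ witnessing the irregularity. It has relative measure at least $\e^3$, so the chosen boxes have total measure at least $\e^4$. Refine $\calP$ by all their sides, obtaining a partition $\calQ$ with at most $k2^{3k^3}$ parts.

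On each chosen box, the average of $f_{\calQ}-f_{\calP}$ exceeds $\e$ in absolute value. By orthogonality and the Cauchy--Schwarz inequality,
$$\E f_{\calQ}^2-\E f_{\calP}^2=\E(f_{\calQ}-f_{\calP})^2\geq\e^2\sum_B\mu(B)\geq\e^6.$$
Since $0\leq\E f_{\calP}^2\leq1$, at most $\e^{-6}$ such refinements lead from the trivial partition to an $\e$-regular one. It has at most $\Tw(O(\e^{-6}))$ parts. \qed

\end{document}
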